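\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A short proof of the Huang--Peng theorem\\ on stability of intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s--Ko--Rado theorem identifies the largest intersecting $k$-uniform family on $[n]$. The theorems of Hilton--Milner, Han--Kohayakawa and Huang--Peng identify, each in turn, the largest such family not contained in any of the earlier extremal families. We give a short, self-contained proof of the Huang--Peng theorem for all $k\ge4$ and $n\ge 2k+1$. It includes the equality cases, with the correction at $n=2k+1$ noticed by Kupavskii. The proof is an induction that deletes a point of minimum degree. Its only outside ingredient is that a shift preserves the intersecting property, and it yields the Hilton--Milner and Han--Kohayakawa theorems along the way.
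\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\binom{[n]}{k}$ be the collection of its $k$-subsets. A family $\cF\subseteq\binom{[n]}{k}$ is \emph{intersecting} if no two of its members are disjoint. A \emph{full star} consists of all $k$-sets through one point, and its subfamilies are called \emph{EKR}. We take $\binom ab=0$ when $b<0$ or $b>a$.

\begin{theorem}[Erd\H{os}--Ko--Rado \cite{EKR}]\label{ekr}
For $n\ge 2k+1$, an intersecting family in $\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members, and only full stars have this many.
\end{theorem}

Three constructions appear in the refinements of this result. In each of them $G$ ranges over $\binom{[n]}{k}$. For an $i$-set $E$ with $2\le i\le k$ and a point $x\notin E$, put
\[
\cG_i=\{G: E\subseteq G\}\cup\{G: x\in G,\ G\cap E\ne\emptyset\}.
\]
For a $(k-1)$-set $E$, an $s$-set $J$ disjoint from $E$ with $1\le s\le k-1$, and a point $x\notin E\cup J$, put
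\[
\cJ_s=\{E\cup\{p\}:p\in J\}\cup\{G: x\in G,\ G\cap E\neq\emptyset\}\cup\{G: J\cup\{x\}\subseteq G\}.
\]
For $k$-sets $E_1,E_2$ with $|E_1\cap E_2|=k-i$, where $2\le i\le k-1$, and a point $x\notin E_1\cup E_2$, put
\[
\cK_i=\{E_1,E_2\}\cup\{G: x\in G,\ G\cap E_1\neq\emptyset,\ G\cap E_2\neq\emptyset\}.
\]
Each symbol stands for any family of the given form. The family $\cJ_1=\cG_k$ is the Hilton--Milner family, and its subfamilies are called \emph{HM}.

\begin{theorem}[Hilton--Milner \cite{HM}]\label{hm}
Let $k\ge3$ and $n\ge2k+1$. An intersecting family in $\binom{[n]}{k}$ that is not EKR has at most $|\cJ_1|$ members. Equality occurs only for $\cJ_1$ and, when $k=3$, for $\cG_2$.
\end{theorem}

\begin{theorem}[Han--Kohayakawa \cite{HK}]\label{hk}
Let $k\ge3$ and $n\ge2k+1$. An intersecting family in $\binom{[n]}{k}$ that is neither EKR nor HM, and lies in no $\cG_2$ if $k=3$, has at most $|\cJ_2|$ members. Equality occurs only for $\cJ_2$ and, when $k=4$, for $\cG_2$ and $\cG_3$.
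\end{theorem}

Han and Kohayakawa asked which family comes next. Kostochka and Mubayi \cite{KM} settled this for large $n$, and Huang and Peng \cite{HP} for all $n\ge2k+1$. The purpose of this paper is to give a short proof of the latter result.

\begin{theorem}[Huang--Peng \cite{HP}]\label{main}
Let $k\ge4$, and let $\cH\subseteq\binom{[n]}{k}$ be intersecting. Suppose that $\cH$ is not EKR, not HM and not contained in a $\cJ_2$. If $k=4$, suppose also that $\cH$ is not contained in a $\cG_2$ or a $\cG_3$.

\noindent (i) For $2k+1\le n\le 3k-3$,
\[
|\cH|\le\binom{n-1}{k-1}-2\binom{n-k-1}{k-1}+\binom{n-k-3}{k-1}+2.
\]
Equality requires that $\cH=\cK_2$, or that $k=4$ and $\cH=\cJ_3$, or that $n=2k+1$ and $\cH=\cK_i$ with $3\le i\le k-1$.

\noindent (ii) For $n\ge 3k-2$,
\[
|\cH|\le\binom{n-1}{k-1}-\binom{n-k-1}{k-1}-\binom{n-k-2}{k-2}-\binom{n-k-3}{k-3}+3.
\]
Equality requires that $\cH=\cJ_3$, or that $k=5$ and $\cH=\cG_4$.
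\end{theorem}

The last alternative in (i) is missing from the statement in \cite{HP}, as Kupavskii \cite{Kup} pointed out. Remark \ref{extra} confirms that it cannot be omitted. In all other respects the statement is that of \cite{HP}.

The original proof applies Theorem \ref{hk} to traces of a shifted family. Most of its length goes into the five ways in which a shift can destroy the hypotheses, especially for $k=4$, and into reversing shifts in the equality case. Kupavskii \cite{Kup} obtained the case $k\ge5$ from a more general structure theorem, which rests on the Kruskal--Katona theorem and on the inequalities of Kupavskii and Zakharov \cite{KZ}. Wu, Li, Feng, Liu and Yu \cite{WLFLY} gave a shorter proof for all $k\ge4$. They first sharpen an inequality of Frankl on cross-intersecting families, then apply it together with shifting, and treat $k=4$ in an appendix. Ge, Xu and Zhao \cite{GXZ} proved higher-level versions for $n$ above roughly $3.618k$, using polynomials and Frankl's maximum degree theorem.

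The proof below uses none of these results, nor Theorems \ref{ekr}--\ref{hk}, and one induction covers all $k$. We take an extremal counterexample and a point $z$ of minimum degree. Two single shifts show that the link of $z$ is intersecting. The induction hypothesis then applies both to the link and to the family with $z$ deleted. We never pass to a fully shifted family, and no shift has to be reversed.

Induction by splitting at a point goes back to \cite{EKR}. Frankl and F\"uredi \cite{FF} used it for Theorem \ref{hm}, and it is applied to cross-intersecting pairs in \cite{BW,WLFLY}. The count in Lemma \ref{count} is also known; see \cite{GXZ} and, for three sets, \cite{WLFLY}. Results closely related to Theorem \ref{general} appear in \cite{Gol,Kup,GXZ}, and we do not claim its statement as new. What appears to be new is the use of a point of minimum degree to control the shifts, in Lemmas \ref{rigid} and \ref{link}.

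Section \ref{sec2} proves Theorem \ref{main} assuming three lemmas, and Section \ref{sec3} proves these lemmas.

\section{Proof of Theorem \ref{main}}\label{sec2}

Throughout, $k\ge3$ and $n\ge2k+1$. For a family $\cF$ and a point $z$, let
\[
\cF(z)=\{F\setminus\{z\}: z\in F\in\cF\},\qquad \cF(\bar z)=\{F\in\cF:z\notin F\}.
\]
We call $\cF(z)$ the \emph{link} of $z$ and $|\cF(z)|$ its \emph{degree}. The \emph{diversity} of $\cF$ is $\gamma(\cF)=\min_z|\cF(\bar z)|$. Put
\begin{align*}
g&=g(n,k)=\binom{n-1}{k-1}-\binom{n-k}{k-1},\\
d&=g(n,k)-g(n-1,k)=\binom{n-2}{k-2}-\binom{n-k-1}{k-2},\\
j_s&=j_s(n,k)=|\cJ_s|=g+\binom{n-k-s}{k-1-s}+s\qquad(1\le s\le k-1).
\end{align*}

\begin{lemma}\label{count}
Let $r\ge1$ and $|X|=m\ge k+r+1$, and let $\cB\subseteq\binom Xk$ have $b\ge1$ members. At most
\[
\binom mr-\binom{m-k+1}{r}+\binom{m-k+1-b}{r-b}
\]
of the $r$-subsets of $X$ meet every member of $\cB$. If this bound is attained, then the members of $\cB$ have $k-1$ points in common.
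\end{lemma}

\begin{proof}
List $\cB$ as $B_0,\dots,B_{b-1}$. Let $\cN_t$ consist of the $r$-sets that meet each of $B_0,\dots,B_{t-1}$ and are disjoint from $B_t$. The families $\cN_t$ partition the $r$-sets that miss some member of $\cB$. If $t\le r$, then some $t$-subset of $X\setminus B_t$ meets each of $B_0,\dots,B_{t-1}$, and every $r$-subset of $X\setminus B_t$ containing it lies in $\cN_t$. Hence
\begin{equation}\label{nt}
|\cN_t|\ge\binom{m-k-t}{r-t},
\end{equation}
which is trivially true for $t>r$ as well. Summing over $t$ with Pascal's rule gives the bound.

Suppose that the members of $\cB$ do not share $k-1$ points. Then either $|B_0\setminus B_1|\ge2$, or some other member, which we list as $B_2$, misses a point of $B_0\cap B_1$. In the first case $|\cN_1|\ge\binom{m-k-1}{r-1}+\binom{m-k-2}{r-1}$. In the second case $|\cN_2|\ge\binom{m-k-1}{r-1}$. Either way, one instance of \eqref{nt} has a surplus of at least $\binom{m-k-2}{r-1}>0$.
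\end{proof}

Call a family \emph{exceptional} if it is a $\cG_{k-1}$, or if $k=4$ and it is a $\cG_2$. An exceptional family consists of all $k$-sets that contain one of its \emph{generators}, namely $E$ and the pairs $\{x,e\}$ with $e\in E$. Every generator has at most $k-1$ points. The points outside $E\cup\{x\}$ are called \emph{free}; there are at least $n-k$ of them.

\begin{fact}\label{fact}
Let $\cF\subseteq\binom{[n]}{k}$ be intersecting and let $\cG\subseteq\binom{[n]}{k}$ be exceptional.

\noindent (i) We have $j_1>\dots>j_{k-1}=g+k$. If $\gamma(\cF)=s$ with $1\le s\le k-1$, then $|\cF|\le j_s$, with equality only if $\cF=\cJ_s$.

\noindent (ii) We have $|\cG|=g+n-k$. This equals $j_s$ for $s=k-2$ and is less than $j_s$ for $s\le k-3$.

\noindent (iii) Free points have degree $d+1$ in $\cG$, and no point has smaller degree.

\noindent (iv) Every $k$-set outside $\cG$ is disjoint from some generator.
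\end{fact}

\begin{proof}
(i) For $s\le k-2$ we have $j_s-j_{s+1}=\binom{n-k-s-1}{k-1-s}-1>0$. If $|\cF(\bar x)|=s$, then Lemma \ref{count} with $\cB=\cF(\bar x)$, $m=n-1$ and $r=k-1$ gives $|\cF(x)|\le j_s-s$. In the case of equality, the members of $\cF(\bar x)$ share $k-1$ points, so $\cF$ lies in a $\cJ_s$ and hence equals it.

(ii) Separating the members according to whether they contain $x$ gives
\[
|\cG_i|=\binom{n-1}{k-1}-\binom{n-1-i}{k-1}+\binom{n-1-i}{k-i},
\]
which is $g+n-k$ in both exceptional cases. Thus $j_s-|\cG|=\binom{M}{k-1-s}-M$ with $M=n-k-s$. The comparison follows because $k-1-s\le M-2$.

(iii) For a free point $w$, the same count on $n-1$ points gives $|\cG(\bar w)|=g(n-1,k)+n-1-k$, so $|\cG(w)|=d+1$. If a member contains $w$ but not $y$, then replacing $w$ by $y$ gives another member. Hence $|\cG(y)|\ge|\cG(w)|$ for every $y$.

(iv) If the set contains $x$, it is disjoint from $E$. Otherwise it misses some $e\in E$, and so is disjoint from $\{x,e\}$.
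\end{proof}

We deduce Theorem \ref{main} from the following statement, which is better suited to induction.

\begin{theorem}\label{general}
Let $k\ge3$, $n\ge2k+1$ and $1\le s\le k-1$. If $\cF\subseteq\binom{[n]}{k}$ is intersecting, $\gamma(\cF)\ge s$ and $|\cF|\ge j_s$, then $\cF=\cJ_s$ or $\cF$ is contained in an exceptional family.
\end{theorem}

\subsection{Deduction of Theorem \ref{main}}

Since $\cH$ is neither EKR nor HM, $\gamma(\cH)\ge2$.

Suppose that $\gamma(\cH)=2$, say $\cH(\bar x)=\{E_1,E_2\}$ with $|E_1\cap E_2|=k-i$. As $\cH$ lies in no $\cJ_2$, we have $2\le i\le k-1$ and $\cH\subseteq\cK_i$. By inclusion--exclusion,
\[
|\cK_i|=\binom{n-1}{k-1}-2\binom{n-k-1}{k-1}+\binom{n-k-i-1}{k-1}+2.
\]
Therefore $|\cH|\le|\cK_2|$, and equality requires $\cH=\cK_i$ with $i=2$ or $n=2k+1$.

Suppose instead that $\gamma(\cH)\ge3$. By Theorem \ref{general} with $s=3$, Fact \ref{fact}(ii) and the extra hypothesis for $k=4$, we have $|\cH|\le j_3$. Equality requires $\cH=\cJ_3$, or $k=5$ and $\cH=\cG_4$.

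By Pascal's rule, the bounds in parts (i) and (ii) of Theorem \ref{main} are $|\cK_2|$ and $j_3$ respectively, and
\[
|\cK_2|-j_3=\binom{n-k-3}{k-3}-\binom{n-k-3}{k-2}-1=\frac{3k-2-n}{k-2}\binom{n-k-3}{k-3}-1.
\]
This is negative for $n\ge3k-2$. Also $\binom{n-k-3}{k-3}\ge k-2$, with equality only for $n=2k+1$. So for $n\le3k-3$ the difference is nonnegative, and it vanishes only when $n=2k+1=3k-3$, which forces $k=4$. Both parts follow. \qed

\begin{remark}\label{extra}
Let $k\ge4$ and $n=2k+1$. Then $\cK_2,\dots,\cK_{k-1}$ all have $\binom{2k}{k-1}-2k+2$ members. In each of them, a point other than $x$ has degree at most $\binom{2k-1}{k-2}+2$, so $x$ is the only point missed by at most two members. Hence these families are pairwise non-isomorphic, and none is EKR, HM or contained in a $\cJ_2$. For $k=4$ they have $50$ members and diversity $2$, whereas $\cG_2$ and $\cG_3$ have $51$ members and diversity at least $5$. So they are not contained in those families either, and they are all extremal in Theorem \ref{main}(i).
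\end{remark}

\subsection{Proof of Theorem \ref{general}}

Call an intersecting family $\cF\subseteq\binom{[n]}{k}$ \emph{bad} if
\[
\gamma(\cF)\ge k,\qquad |\cF|\ge g+k,\qquad \cF\text{ lies in no exceptional family}.
\]
By Fact \ref{fact}(i), every counterexample to Theorem \ref{general} is bad. Conversely, every bad family is a counterexample with $s=k-1$.

Suppose that a bad family exists. Choose $n$ as small as possible, and fix a $k$ for which there is a bad family in $\binom{[n]}{k}$. Theorem \ref{general} then holds on fewer than $n$ points, for all admissible $k$ and $s$. Among the bad families in $\binom{[n]}{k}$, choose $\cF$ so that
\begin{center}
$|\cF|$ is largest and, subject to this, the minimum degree of $\cF$ is smallest.
\end{center}
An intersecting family that contains a bad family is bad, so $\cF$ is a maximal intersecting family. Let $z$ be a point of minimum degree and put $\cL=\cF(z)$. This notation is kept until the end of Section \ref{sec3}, where the next three lemmas are proved.

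\begin{lemma}\label{rigid}
If $\cF(\bar z)$ is contained in an exceptional family on $[n]$, then $|\cL|\ge d+2$.
\end{lemma}

\begin{lemma}\label{link}
The family $\cL$ is intersecting. Consequently, every member of $\cL$ meets every member of $\cF$.
\end{lemma}

\begin{lemma}\label{degree}
We have $|\cL|<d$.
\end{lemma}

By Lemma \ref{degree},
\[
|\cF(\bar z)|>g+k-d=g(n-1,k)+k.
\]
If $n=2k+1$, the right-hand side is $\binom{2k-1}{k-1}=\frac12\binom{2k}{k}$. This is impossible, because $\cF(\bar z)$ contains at most one set from each complementary pair in $[n]\setminus\{z\}$. Thus $n-1\ge2k+1$, and it suffices to show that $\cF(\bar z)$ is a bad family on $[n]\setminus\{z\}$.

An exceptional family on $[n]\setminus\{z\}$ extends to one on $[n]$ with the same generators. So by Lemmas \ref{rigid} and \ref{degree}, $\cF(\bar z)$ lies in no exceptional family.

It remains to check that each point $x\ne z$ is missed by at least $k$ members of $\cF(\bar z)$. If all members of $\cL$ contain $x$, then $\cF(\bar x)\subseteq\cF(\bar z)$, and we use $\gamma(\cF)\ge k$. Otherwise, take $A\in\cL$ with $x\notin A$. By Lemma \ref{link} and the maximality of $\cF$, the $n-k-1\ge k$ sets $A\cup\{y\}$ with $y\notin A\cup\{x,z\}$ all belong to $\cF(\bar z)$, and they miss $x$.

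Hence $\cF(\bar z)$ is bad, contrary to the choice of $n$. \qed

\section{Proofs of Lemmas \ref{rigid}, \ref{link} and \ref{degree}}\label{sec3}

\subsection{Proof of Lemma \ref{rigid}}

Let $\cF(\bar z)\subseteq\cG$ with $\cG$ exceptional. Since $\cF$ is bad, there is a set $H\in\cF\setminus\cG$, and it must contain $z$. By Fact \ref{fact}(iv), $H$ is disjoint from a generator $Q$, of size $q\le k-1$. The number of $k$-sets that contain $Q$ and are disjoint from $H$ is
\[
\binom{n-k-q}{k-q}=\binom{n-k-q}{n-2k}\ge n-2k+1.
\]
All of them lie in $\cG(\bar z)\setminus\cF$. By Fact \ref{fact}(ii) and (iii),
\[
|\cF(\bar z)|\le(g+n-k)-(d+1)-(n-2k+1)=g+k-(d+2).
\]
As $|\cF|\ge g+k$, we obtain $|\cL|\ge d+2$. \qed

\subsection{Proof of Lemma \ref{link}}

For a point $y\neq z$, the \emph{shift} $S_{yz}(\cF)$ is obtained as follows. Each $F\in\cF$ with $z\in F$ and $y\notin F$ is replaced by $(F\setminus\{z\})\cup\{y\}$, unless that set is already in $\cF$. It is standard that $S_{yz}(\cF)$ is an intersecting family of the same size as $\cF$ \cite{EKR,Fra}. By definition it contains $\cF(\bar z)$, and every point other than $y$ and $z$ keeps its degree.

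Suppose that $A,A'\in\cL$ are disjoint. Let $y$ be any point outside $A\cup A'\cup\{z\}$, and put $\cF'=S_{yz}(\cF)$. The set $A\cup\{y\}$ is not in $\cF$, since it is disjoint from $A'\cup\{z\}$. So the shift lowers the degree of $z$, and by the choice of $\cF$ the family $\cF'$ is not bad.

If $\cF'$ were contained in an exceptional family $\cG$, we could take a free point $w\notin\{y,z\}$ of $\cG$ and get
\[
|\cL|\le|\cF(w)|=|\cF'(w)|\le|\cG(w)|=d+1.
\]
This contradicts Lemma \ref{rigid}, since $\cF(\bar z)\subseteq\cF'\subseteq\cG$. Therefore $\gamma(\cF')\le k-1$. As $\gamma(\cF)\ge k$ and only $y$ has gained degree, $y$ is missed by at most $k-1$ members of $\cF'$. In particular,
\begin{equation}\label{near}
\text{at most $k-1$ members of $\cF(\bar z)$ miss $y$.}
\end{equation}

Since $n\ge2k+1$, there are two choices $y_1,y_2$ for $y$. By \eqref{near}, all but at most $2(k-1)$ members of $\cF(\bar z)$ contain both of them. There are $\binom{n-3}{k-2}$ sets of size $k$ that contain $y_1,y_2$ and miss $z$. Among these, the $2(k-1)$ sets contained in $A\cup\{y_1,y_2\}$ or in $A'\cup\{y_1,y_2\}$ are not in $\cF$, because each is disjoint from $A'\cup\{z\}$ or from $A\cup\{z\}$. Hence $|\cF(\bar z)|\le\binom{n-3}{k-2}$.

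The minimum degree is at most the average degree, so $|\cL|\le\frac kn|\cF|<\frac12|\cF|$. It follows that
\[
|\cF|<2|\cF(\bar z)|\le2\binom{n-3}{k-2}\le\sum_{t=2}^{k}\binom{n-t}{k-2}=g,
\]
a contradiction. Thus $\cL$ is intersecting.

Finally, a set $A\in\cL$ meets the members of $\cF$ that contain $z$ because $\cL$ is intersecting. It meets the other members because $A\cup\{z\}$ does. \qed

\subsection{Proof of Lemma \ref{degree}}

Suppose that $|\cL|\ge d$.

\medskip
\noindent\emph{Case 1: some point $x$ lies in every member of $\cL$.}

Then $\cB=\cF(\bar x)$ consists of at least $k$ subsets of $[n]\setminus\{x,z\}$, and each set $A\setminus\{x\}$ with $A\in\cL$ meets all of them. Lemma \ref{count} with $m=n-2$ and $r=k-2$ gives $|\cL|\le d$, so its bound is attained. The members of $\cB$ therefore have the form $E\cup\{p\}$, for one $(k-1)$-set $E$ and at least $k$ different points $p$. A member of $\cF$ that contains $x$ cannot contain all these points, so it meets $E$. Thus $\cF$ lies in a $\cG_{k-1}$, a contradiction.

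\medskip
\noindent\emph{Case 2: $\gamma(\cL)\ge1$.}

If $k=3$, then $\cL$ is an intersecting graph that is not a star, so it is a triangle. By Lemma \ref{link}, every member of $\cF$ contains two of its vertices. Then $\cF$ lies in a $\cG_2$, a contradiction. So let $k\ge4$.

We first find an exceptional family $\cG$ on $[n]$ in which $z$ is free and for which $\cL\subseteq\cG(z)$. If $\gamma(\cL)=1$, say $\cL(\bar x)=\{E\}$, take the $\cG_{k-1}$ defined by $x$ and $E$. If $\gamma(\cL)\ge2$, we use
\[
d-j_2(n-1,k-1)=\binom{n-k-2}{k-3}-2\ge\binom{k-1}{2}-2>0.
\]
By Theorem \ref{general} for the parameters $(n-1,k-1)$ and $s=2$, the family $\cL$ lies in a $(k-1)$-uniform exceptional family on $[n]\setminus\{z\}$. That family has more than $j_2(n-1,k-1)$ members, so Fact \ref{fact}(ii) forces $k-1=3$. It is therefore a $3$-uniform $\cG_2$, and we let $\cG$ be the $4$-uniform $\cG_2$ with the same generators.

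In both situations, every generator of $\cG$ either belongs to $\cL$ or is a pair. Moreover $|\cG(z)|=d+1$ by Fact \ref{fact}(iii), so $\cL$ omits at most one member of $\cG(z)$.

Now take $H\in\cF\setminus\cG$ and a generator $Q$ disjoint from $H$. By Lemma \ref{link} we have $Q\notin\cL$, so $Q$ is a pair. At least $\binom{n-k-3}{k-3}\ge2$ members of $\cG(z)$ contain $Q$ and are disjoint from $H$. One of them belongs to $\cL$, which contradicts Lemma \ref{link}. \qed

\section{Concluding remarks}

Together with Fact \ref{fact}(ii), the cases $s=1$ and $s=2$ of Theorem \ref{general} are Theorems \ref{hm} and \ref{hk}, including their equality cases. The proof also shows where the additional families for small $k$ come from. The link of a free point of $\cG_{k-1}$ is a Hilton--Milner family. For $k=4$, the link of a free point of $\cG_2$ is the second extremal family of triples in Theorem \ref{hm}. These are exactly the two possibilities that arise in Case 2 above.

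The induction starts from the identity $g(2k,k)+k=\frac12\binom{2k}{k}$, which spares us any structural information at $n=2k$. It would be interesting to know whether the same choice of a point of minimum degree helps with other stability problems whose extremal families have size $\frac12\binom{2k}{k}$ at $n=2k$.

\end{document}
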